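\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}^{d}}

\begin{document}

\title[Hilbert--Schmidt Toeplitz operators]{Hilbert--Schmidt Toeplitz operators on
generalized Bergman spaces via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the space $H(\B,\lambda)$ on the unit ball with reproducing kernel
$(1-z\cdot\bar w)^{-\lambda}$. Chailuek and Hall proved that for $\lambda>d/2$ the
Berezin transform is bounded on $L^{2}$ of the hyperbolic volume measure, and that
symbols in this $L^{2}$ space define Hilbert--Schmidt Toeplitz operators on
$H(\B,\lambda)$. We obtain both statements from one application of Bessel's inequality
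and the log-convexity of the gamma function. The proof uses no harmonic analysis, no
Schur test and no asymptotic estimate, and it gives the best constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized Bergman spaces}

On the open unit ball $\B$ of $\mathbb{C}^{d}$, put
\[
\rho(z)=1-|z|^{2},\qquad d\tau(z)=\rho(z)^{-d-1}\,dz,
\]
with $dz$ the Lebesgue measure, so that $\tau$ is the hyperbolic volume. For
$\lambda>0$ set
\[
c_{\lambda}=\frac{\Gamma(\lambda)}{\pi^{d}\,\Gamma(\lambda-d)},
\]
which is read as $0$ at the poles of the denominator. When $\lambda>d$, the holomorphic
functions in $L^{2}$ of the probability measure
$d\mu_{\lambda}=c_{\lambda}\rho^{\lambda}\,d\tau$ form a weighted Bergman space, whose
reproducing kernel is $(1-z\cdot\bar w)^{-\lambda}$. This kernel is positive definite for
every $\lambda>0$. The Hilbert space it determines is the \textbf{generalized Bergman
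space} $H(\B,\lambda)$.

\subsection{Toeplitz operators}

For $\lambda>d$, the \textbf{Toeplitz operator} with bounded symbol $\phi$ is the
operator of the sesquilinear form
\begin{equation}\label{form}
\langle f,T_{\phi}g\rangle_{\lambda}
=c_{\lambda}\int_{\B}\bar f\,\phi\,g\,\rho^{\lambda}\,d\tau .
\end{equation}
(Our inner products are conjugate-linear in the first variable.) For $\lambda\leq d$,
the norm of $H(\B,\lambda)$ no longer comes from $\rho^{\lambda}\,d\tau$. Chailuek and
Hall \cite[Sect.~5]{CH} showed that (\ref{form}) nevertheless defines a Hilbert--Schmidt
operator whenever $\phi\in L^{2}(\B,\tau)$ and $\lambda>d/2$. The main step in their
proof is the $L^{2}$ boundedness of an integral operator $A_{\lambda}$, a multiple of
the Berezin transform. These two statements are the subject of this note. For the
continuation in $\lambda$ of Toeplitz operators with smooth symbols, see
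\cite[Sect.~4]{CH} and \cite{BEY,BO}.

Two proofs that $A_{\lambda}$ is bounded appear in \cite{CH}. One rests on the
Kunze--Stein phenomenon, and the other on the $L^{2}$ spectrum of the hyperbolic
Laplacian. The shortest earlier route known to us is a third one. Up to a constant and a
unitary equivalence, $A_{\lambda}$ is integration against the modulus of the Bergman
kernel of $\mu_{2\lambda}$. It is therefore bounded by Schur's test and the
Forelli--Rudin integral estimates; see \cite{FR}, \cite[Ch.~2]{Z} and \cite{KZ}. With
hypergeometric identities, that method also gives exact norms for such operators
\cite{LZ,M}. On each of these routes, a further argument is needed to pass from
$A_{\lambda}$ to $T_{\phi}$.

We go in the opposite direction and estimate the matrix of $T_{\phi}$ directly. The idea
is to write $\lambda$ as the average of
\[
\alpha=\lambda+d/2\qquad\text{and}\qquad\beta=\lambda-d/2 .
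\]
The hypothesis $\lambda>d/2$ says that $\alpha>d$, so Bessel's inequality is available
at the weight $\alpha$. It also says that $\beta>0$, so the kernel at the weight $\beta$
can be summed. Log-convexity of $\Gamma$ then brings us back to $\lambda$. The
boundedness of $A_{\lambda}$ follows because $A_{\lambda}$ is the map
$\phi\mapsto T_{\phi}$ followed by its adjoint.

That factorization of the Berezin transform is classical \cite{B,UU}, and the adjoint is
the restriction to the diagonal used in the study of tensor products of representations
(see \cite{OZ}). Shifting weights and interpolating is likewise a familiar device in
Schatten class criteria; compare \cite{L}. What we offer is the short proof of
Proposition \ref{bessel.prop} below, which we have not found in the literature.

\section{$H(\B,\lambda)$ as a space of power series}\label{series.sec}

For a multi-index $m$ and $s>0$, write $\gamma_{m}(s)=\Gamma(s+|m|)/m!$. We need three
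textbook facts:
\begin{align}
\sum_{m}\gamma_{m}(s)\,z^{m}\bar w^{m}
 &=\Gamma(s)\,(1-z\cdot\bar w)^{-s}, && s>0,\label{binomial}\\
\int_{\B}\bar z^{l}z^{m}\rho^{s}\,d\tau
 &=\delta_{l,m}\,\frac{\pi^{d}\,\Gamma(s-d)}{\gamma_{m}(s)}, && s>d,\label{beta}\\
\gamma_{m}(s)^{2}
 &\leq\gamma_{m}(s+t)\,\gamma_{m}(s-t), && s>t\geq0.\label{convex}
\end{align}
The first is the binomial series combined with the multinomial theorem, and it converges
absolutely for $z,w\in\B$. The second becomes Dirichlet's beta integral when polar
coordinates are used in each $z_{j}$. The third is the Cauchy--Schwarz inequality in
Euler's integral for $\Gamma$.

By (\ref{binomial}), $H(\B,\lambda)$ is the space with orthonormal basis
\[
e_{m}(z)=\sqrt{\gamma_{m}(\lambda)/\Gamma(\lambda)}\;z^{m}.
\]
Its elements are the series $f=\sum f_{m}e_{m}$ with $\sum|f_{m}|^{2}<\infty$, and these
converge absolutely at each point of $\B$.

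\begin{remark}
In \cite{CH} the same space is presented as a Sobolev space. With
$N=\sum z_{j}\,\partial/\partial z_{j}$ and $\lambda+2n>d$, one requires
$N^{k}f\in L^{2}(\mu_{\lambda+2n})$ for $k\leq n$. The inner product is that of
$L^{2}(\mu_{\lambda+2n})$, with the $2n$ factors $I+N/(\lambda+j)$, $0\leq j<2n$, shared
equally between the two sides. The product of these factors multiplies $z^{m}$ by
\[
\frac{\gamma_{m}(\lambda+2n)}{\Gamma(\lambda+2n)}\cdot
\frac{\Gamma(\lambda)}{\gamma_{m}(\lambda)},
\]
a polynomial in $|m|$ of degree $2n$ with positive coefficients. By (\ref{beta}), the
two descriptions thus give the same functions and the same inner product.
\end{remark}

\section{Hilbert--Schmidt Toeplitz operators}

\subsection{Statement of results}

We write $\|\cdot\|_{p}$ for the norm of $L^{p}(\B,\tau)$ and
$\langle\cdot,\cdot\rangle_{\tau}$ for the inner product of $L^{2}(\B,\tau)$. Define
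\[
F_{\lambda}(z,w)=\frac{\rho(z)^{\lambda}\rho(w)^{\lambda}}{|1-z\cdot\bar w|^{2\lambda}},
\qquad
A_{\lambda}\phi(z)=c_{\lambda}^{2}\int_{\B}F_{\lambda}(z,w)\,\phi(w)\,d\tau(w),
\]
and, for $\lambda>d/2$,
\[
C_{\lambda}=\frac{\pi^{d}\,\Gamma(\lambda-d/2)^{2}}{\Gamma(\lambda)^{2}}.
\]

\begin{theorem}\label{berezin.thm}
Let $\lambda>d/2$. For $\phi\in L^{2}(\B,\tau)$, the integral $A_{\lambda}\phi(z)$
converges absolutely at every $z\in\B$, and
$\|A_{\lambda}\phi\|_{2}\leq c_{\lambda}^{2}C_{\lambda}\|\phi\|_{2}$.
\end{theorem}

\begin{theorem}\label{l2.thm}
Let $\lambda>d/2$ and $\phi\in L^{2}(\B,\tau)$. The integral in (\ref{form}) converges
absolutely for all $f,g\in H(\B,\lambda)$, and it is the form of a Hilbert--Schmidt
operator $T_{\phi}$. This operator is determined by the values of the form on
polynomials, and
\[
\|T_{\phi}\|_{HS}^{2}=\langle\phi,A_{\lambda}\phi\rangle_{\tau}
\leq c_{\lambda}^{2}C_{\lambda}\|\phi\|_{2}^{2}.
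\]
\end{theorem}

The companion result of \cite{CH} on integrable symbols comes out of the same setup.

\begin{theorem}\label{l1.thm}
Let $\lambda>0$ and $\phi\in L^{1}(\B,\tau)$. Then the convergence, existence and
uniqueness assertions of Theorem \ref{l2.thm} hold, and
$\|T_{\phi}\|_{HS}\leq|c_{\lambda}|\,\|\phi\|_{1}$.
\end{theorem}

\subsection{Discussion}

These theorems contain the three theorems of \cite[Sect.~5]{CH}, over the full ranges of
$\lambda$. The absolute value in Theorem \ref{l1.thm} is needed because $c_{\lambda}$
can be negative. Since we obtain (\ref{form}) for all $f$ and $g$ at once, we need
neither the approximation by compactly supported symbols nor the lemma on products of
functions in $H(\B,\lambda)$ that are used in \cite{CH}.

Our argument is related to the one by Schur's test. There the test function
$\rho^{d/2}$ leads to the same two exponents $\lambda\pm d/2$, and the required
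Forelli--Rudin estimate is derived from (\ref{binomial}), (\ref{beta}) and Stirling's
formula. Here the test, the integral estimate and Stirling's formula all drop out, and a
single inequality controls both $A_{\lambda}$ and $T_{\phi}$.

Nothing is lost in the process. If $\lambda\leq d/2$, then
$\rho^{\lambda}\notin L^{2}(\B,\tau)$, so the integral in (\ref{form}) diverges for
$f=g=1$ and some $\phi\in L^{2}(\B,\tau)$. The constant $C_{\lambda}$ is also optimal
(Remark \ref{sharp.rem}). For $\lambda>d$, its value can be read from the known spectrum
of the Berezin transform \cite{B,UU}.

\subsection{Proofs}

Put $u_{lm}=e_{l}\,\bar e_{m}\,\rho^{\lambda}$. Two applications of (\ref{binomial})
give
\begin{equation}\label{kernel}
\sum_{l,m}\overline{u_{lm}(z)}\,u_{lm}(w)=F_{\lambda}(z,w),
\qquad\text{and so}\qquad\sum_{l,m}|u_{lm}(z)|^{2}=1 .
\end{equation}
According to (\ref{form}), the matrix of $T_{\phi}$ in the basis $\{e_{m}\}$ has to be
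$c_{\lambda}S\phi$, where
\[
(S\phi)_{lm}=\int_{\B}\bar u_{lm}\,\phi\,d\tau .
\]
This settles uniqueness. The rest depends on the following estimate, in which
$\ell^{2}$ is indexed by pairs of multi-indices.

\begin{proposition}\label{bessel.prop}
If $\lambda>d/2$ and $\phi\in L^{2}(\B,\tau)$, then
$\|S\phi\|_{\ell^{2}}^{2}\leq C_{\lambda}\|\phi\|_{2}^{2}$.
\end{proposition}

\begin{proof}
Let $\alpha=\lambda+d/2$ and $\beta=\lambda-d/2$, so that $\alpha-d=\beta>0$. Consider
the moments
\[
M_{lm}=\int_{\B}\bar z^{l}z^{m}\phi\,\rho^{\lambda}\,d\tau
=\bigl\langle z^{l}\rho^{\alpha/2},\;\phi\,z^{m}\rho^{\beta/2}\bigr\rangle_{\tau}.
\]
By (\ref{beta}), the functions $z^{l}\rho^{\alpha/2}$ are orthogonal in
$L^{2}(\B,\tau)$, with squared norms $\pi^{d}\Gamma(\beta)/\gamma_{l}(\alpha)$. For each
$m$, Bessel's inequality therefore reads
\[
\sum_{l}\gamma_{l}(\alpha)\,|M_{lm}|^{2}
\leq\pi^{d}\,\Gamma(\beta)\int_{\B}|\phi|^{2}\,|z^{m}|^{2}\rho^{\beta}\,d\tau .
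\]
Multiply by $\gamma_{m}(\beta)$ and sum over $m$. Since
$\sum_{m}\gamma_{m}(\beta)|z^{m}|^{2}\rho^{\beta}=\Gamma(\beta)$ by (\ref{binomial}), we
get
\begin{equation}\label{skew}
\sum_{l,m}\gamma_{l}(\alpha)\,\gamma_{m}(\beta)\,|M_{lm}|^{2}
\leq\pi^{d}\,\Gamma(\beta)^{2}\,\|\phi\|_{2}^{2}.
\end{equation}
Replacing $\phi$ by $\bar\phi$ turns $|M_{lm}|$ into $|M_{ml}|$, so (\ref{skew}) also
holds with $\alpha$ and $\beta$ exchanged on the left. By (\ref{convex}) and the
inequality of arithmetic and geometric means,
\[
\gamma_{l}(\lambda)\,\gamma_{m}(\lambda)
\leq\tfrac12\bigl[\gamma_{l}(\alpha)\,\gamma_{m}(\beta)
+\gamma_{l}(\beta)\,\gamma_{m}(\alpha)\bigr].
\]
Averaging the two forms of (\ref{skew}) now gives
\[
\Gamma(\lambda)^{2}\,\|S\phi\|_{\ell^{2}}^{2}
=\sum_{l,m}\gamma_{l}(\lambda)\,\gamma_{m}(\lambda)\,|M_{lm}|^{2}
\leq\pi^{d}\,\Gamma(\beta)^{2}\,\|\phi\|_{2}^{2}.\qedhere
\]
\end{proof}

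\begin{proof}[Proof of Theorems \ref{berezin.thm} and \ref{l2.thm}]
By the proposition, $S:L^{2}(\B,\tau)\to\ell^{2}$ is bounded. Its adjoint sends the
standard basis vectors to the functions $u_{lm}$, so
\begin{equation}\label{adjoint}
S^{\ast}x=\sum_{l,m}x_{lm}u_{lm},\qquad x\in\ell^{2},
\end{equation}
with convergence in $L^{2}(\B,\tau)$. By (\ref{kernel}) the series also converges
absolutely at each point, and its pointwise sum must then represent $S^{\ast}x$. We use
(\ref{adjoint}) for two choices of $x$.

First fix $z$ and take $x_{lm}=\overline{u_{lm}(z)}$. By (\ref{kernel}), $S^{\ast}x$ is
the real function $F_{\lambda}(z,\cdot)$, which therefore lies in $L^{2}(\B,\tau)$, and
\[
\int_{\B}F_{\lambda}(z,w)\,\phi(w)\,d\tau(w)
=\langle x,S\phi\rangle_{\ell^{2}}
=\sum_{l,m}(S\phi)_{lm}\,u_{lm}(z)=(S^{\ast}S\phi)(z).
\]
Hence $A_{\lambda}=c_{\lambda}^{2}S^{\ast}S$, which proves Theorem \ref{berezin.thm}.

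Next let $T_{\phi}$ be the Hilbert--Schmidt operator with matrix $c_{\lambda}S\phi$.
Then $\|T_{\phi}\|_{HS}^{2}=c_{\lambda}^{2}\|S\phi\|_{\ell^{2}}^{2}
=\langle\phi,A_{\lambda}\phi\rangle_{\tau}$. Given $f=\sum f_{l}e_{l}$ and
$g=\sum g_{m}e_{m}$ in $H(\B,\lambda)$, take $x_{lm}=f_{l}\bar g_{m}$. Then
$S^{\ast}x=f\bar g\rho^{\lambda}$, so this function lies in $L^{2}(\B,\tau)$, and
\[
\langle f,T_{\phi}g\rangle_{\lambda}
=c_{\lambda}\langle x,S\phi\rangle_{\ell^{2}}
=c_{\lambda}\langle f\bar g\rho^{\lambda},\phi\rangle_{\tau}.
\]
This is (\ref{form}), and Theorem \ref{l2.thm} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{l1.thm}]
For $x\in\ell^{2}$, (\ref{kernel}) gives $\sum|x_{lm}u_{lm}|\leq\|x\|_{\ell^{2}}$
everywhere. We may thus integrate term by term:
\[
\sum_{l,m}\bar x_{lm}(S\phi)_{lm}
=\int_{\B}\Bigl(\sum_{l,m}\bar x_{lm}\bar u_{lm}\Bigr)\phi\,d\tau .
\]
The right side is at most $\|x\|_{\ell^{2}}\|\phi\|_{1}$ in modulus, whence
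$\|S\phi\|_{\ell^{2}}\leq\|\phi\|_{1}$. Let $T_{\phi}$ have matrix $c_{\lambda}S\phi$.
The choice $x_{lm}=f_{l}\bar g_{m}$ again yields (\ref{form}).
\end{proof}

\begin{remark}\label{sharp.rem}
Although the theorems do not require it, we check that $C_{\lambda}$ is optimal. For
$s>d/2$, (\ref{beta}) shows that $\|\rho^{s}\|_{2}^{2}=\pi^{d}\Gamma(2s-d)/\Gamma(2s)$
and that the matrix $S(\rho^{s})$ is diagonal, with
\[
\|S(\rho^{s})\|_{\ell^{2}}^{2}
=\frac{\pi^{2d}\,\Gamma(\lambda+s-d)^{2}}{\Gamma(\lambda)^{2}}
\sum_{k=0}^{\infty}\binom{k+d-1}{d-1}
\frac{\Gamma(\lambda+k)^{2}}{\Gamma(\lambda+s+k)^{2}}.
\]
The $k$th term of the sum is $k^{d-1-2s}(1+O(1/k))/(d-1)!$, uniformly for $s$ near
$d/2$. As $s$ decreases to $d/2$, both the sum and $\Gamma(2s-d)/\Gamma(2s)$ are
therefore asymptotic to $1/[(d-1)!\,(2s-d)]$. Consequently
$\|S(\rho^{s})\|_{\ell^{2}}^{2}/\|\rho^{s}\|_{2}^{2}\to C_{\lambda}$, and
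\[
\|A_{\lambda}\|=c_{\lambda}^{2}C_{\lambda}
=\frac{\Gamma(\lambda-d/2)^{2}}{\pi^{d}\,\Gamma(\lambda-d)^{2}},\qquad\lambda>d/2 .
\]
\end{remark}

\end{document}
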